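\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\noindent\textit{Proof of Claim.}}{\hfill$\triangle$\medskip}
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep,topsep=2pt,leftmargin=*}
\setlist[itemize]{noitemsep,topsep=2pt,leftmargin=*}

\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus
\def\calF{\mathcal{F}}
\def\calY{\mathcal{Y}}

\begin{document}

\title{Coloring overlapping subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Two subtrees of a tree overlap if they intersect and neither contains
  the other. We prove that the overlap graph of $n$ subtrees with clique
  number $\omega$ has chromatic number
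  $O_\omega((\log\log n)^{\omega-1})$. This matches a construction of
  Krawczyk and Walczak, whose upper bound had the exponent
  $\binom{\omega}{2}$ and who asked to close the gap.

  We also determine, for every $k\leq\omega$, the order of magnitude of
  the number of colors needed to avoid monochromatic cliques of size $k$.

  Both results come from an on-line algorithm. It works in two rounds,
  like the algorithm of Felsner, Micek and Ueckerdt for convex sets
  between two lines, and it is optimal up to a factor depending on
  $\omega$.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the chromatic number of overlap graphs. Two sets
\emph{overlap} if they have a common element and neither is a subset of
the other. The \emph{overlap graph} of a family of sets has the sets as
vertices and the overlapping pairs as edges. We apply graph terms such as
clique and coloring directly to the family. Throughout, $n$ is the number
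of sets, $\omega$ is the clique number, and logarithms are binary. The
constants hidden in $O_\omega$, $\Omega_\omega$ and $\Theta_\omega$ depend
only on $\omega$.

\emph{Subtree overlap graphs}, introduced by Gavril~\cite{Gav00}, are the
overlap graphs of subtrees of a tree. They are string graphs, that is,
intersection graphs of curves in the plane. Pawlik et al.~\cite{PKK13,PKK14}
found triangle-free string graphs with chromatic number
$\Theta(\log\log n)$, and Fox and Pach~\cite{FP14} proved the upper bound
$(\log n)^{O(\log\omega)}$ for all string graphs. Subtree overlap graphs
provided the first string graphs of bounded clique number whose chromatic
number grows faster than $\log\log n$. Indeed, Krawczyk and
Walczak~\cite[Theorem~1.2]{KW17} constructed, for every $\omega\geq2$,
subtree overlap graphs with
\begin{equation}\label{eq:lower}
  \chi=\Theta_\omega\bigl((\log\log n)^{\omega-1}\bigr).
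\end{equation}

Several restricted families of subtrees are well understood.
\begin{itemize}
\item \emph{Subpaths of a path} give the circle graphs. They satisfy
  $\chi=O(\omega\log\omega)$ (Davies~\cite{Dav22}).
\item \emph{Subtrees meeting a common path} give interval filament graphs
  (Enright and Stewart~\cite{ES07}). Their chromatic number is bounded by
  a function of $\omega$~\cite[Theorem~1.1]{KW17}.
\item \emph{Clean families} are those in which no member is contained in
  two overlapping members. They satisfy
  $\chi=O_\omega((\log\log n)^{\omega-1})$, and the graphs
  in~\eqref{eq:lower} come from clean
  families~\cite[Theorem~1.2]{KW17}.
\end{itemize}

\medskip\noindent
For arbitrary subtrees Krawczyk and Walczak obtained
$\chi=O_\omega((\log\log n)^{\binom{\omega}{2}})$. Their argument passes
through the clean case once for each of the clique sizes
$\omega,\omega-1,\ldots,2$, and the exponents add up. The two bounds
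differ for every $\omega\geq3$. They posed the problem of closing this gap
and expected the lower bound to be the truth~\cite[Section~1]{KW17}. We
confirm this.

\begin{theorem}\label{thm:main}
  Every subtree overlap graph with $n$ vertices and clique number
  $\omega$ has chromatic number $O_\omega((\log\log n)^{\omega-1})$.
\end{theorem}

A coloring is \emph{$K_k$-free} if no clique of size $k$ is
monochromatic. Proper colorings are the case $k=2$. Each increase of $k$
by one saves exactly one factor $\log\log n$.

\begin{theorem}\label{thm:free}
  Let $2\leq k\leq\omega$. Every subtree overlap graph with $n$ vertices
  and clique number $\omega$ has a $K_k$-free coloring with
  $O_\omega((\log\log n)^{\omega-k+1})$ colors. The graphs
  in~\eqref{eq:lower} need $\Omega_\omega((\log\log n)^{\omega-k+1})$
  colors.
\end{theorem}

Behind these results is an on-line problem. Fix a root of the tree, and
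let $r(x)$ be the node of the subtree $x$ that is nearest to the root. A
linear order $\prec$ on a family of subtrees is \emph{top-down} if for any
two intersecting members $u\prec x$ we have $r(x)\in u$ and
$u\not\subseteq x$. Suppose that the subtrees arrive in such an order. On
the arrival of $x$ the algorithm learns which of the previous members
contain $x$, which overlap $x$, and which are disjoint from $x$. It must
then color $x$ for good. In~\cite{KW17} this problem is solved for clean
families, and cleanness is arranged by an off-line reduction. We need no
such reduction.

\begin{theorem}\label{thm:online}
  Let $\omega\geq2$. The optimal number of colors for the on-line proper
  coloring of $n$ subtrees with clique number at most $\omega$, presented
  in a top-down order, is $\Theta_\omega((\log n)^{\omega-1})$.
\end{theorem}

The new part of Theorem~\ref{thm:online} is the upper bound. The lower
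bound is in essence the one behind~\eqref{eq:lower}.

The plan of our algorithm is taken from Felsner, Micek and
Ueckerdt~\cite{FMU}, who color convex sets spanned between two lines in
two rounds. Each of their sets carries a base segment. The first round,
which follows an algorithm of Schmerl, records the sizes of two largest
cliques through the new base. Sets with the same record have linearly
ordered bases. This order restricts the remaining intersections so much
that First-Fit can finish the job in the second round.

Subtrees through a common node induce a cocomparability graph, just as
sets between two lines do. The difficulty is that this node moves while
the family is presented. For us the base of $x$ is a lowest clique that
extends $x$ to a maximum clique. The first round records, on a dyadic
scale, how long ago such a clique was available. Among subtrees with the
same record the bases increase along every branch of the tree, and they
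determine which pairs overlap. A variant of First-Fit then destroys the
remaining maximum cliques with a bounded number of colors.

We borrow further ideas. The lattice of maximum antichains is due to
Dilworth~\cite{Dil60}, and it is a standard tool for on-line chain
partitions, see~\cite{BKKMS}. Lowering the clique number one step at a
time with the help of cliques of size $\omega-1$ is the idea of the clique
breadth-first search in~\cite{KW17}. Letting a set inherit the color of a
set that contains it, and using the heavy-light
decomposition~\cite{ST83} to get from $\log n$ to $\log\log n$, go back to
Krawczyk, Pawlik and Walczak~\cite{KPW15} and to~\cite{KW17}.

Section~\ref{sec:prelim} fixes notation and collects two facts about
antichains. The algorithm is described and analyzed in
Section~\ref{sec:rounds}. In Section~\ref{sec:proofs} we deduce
Theorems~\ref{thm:main} and~\ref{thm:free} and the upper bound of
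Theorem~\ref{thm:online}. The lower bound of Theorem~\ref{thm:online} is
proved in Section~\ref{sec:adversary}. The last section contains three
open problems.

\section{Subtrees in Top-Down Order}\label{sec:prelim}

We regard a subtree as a non-empty set of nodes, and every node counts as
an ancestor of itself. Equal subtrees are non-adjacent and have the same
neighbors, so they can share a color. Hence we assume that the members of
a family $\calF$ are distinct. Chains and antichains refer to inclusion.

Every family has a top-down order: sort by the depth of $r(x)$, and break
ties by decreasing size. To see this, let $u\prec x$ have a common node
$v$. Then $r(u)$ and $r(x)$ are ancestors of $v$, and $r(x)$ lies on the
path from $r(u)$ to $v$. So $r(x)\in u$. If $u\subseteq x$, then
$r(u)=r(x)$ and $|u|<|x|$, which contradicts $u\prec x$.

Fix a top-down order and put
\[
  N(x)=\{u\in\calF : u\prec x\text{ and $u$ overlaps $x$}\}.
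\]
A member $u\prec x$ meets $x$ if and only if $r(x)\in u$, and in this case
either $u\supset x$ or $u\in N(x)$. Among members with a common node, the
cliques are exactly the antichains. In particular, if $\calF$ has clique
number at most $k$, then every antichain in $N(x)$ has at most $k-1$
members.

A \emph{level function} assigns a non-negative integer $\ell(x)$ to each
member so that $\ell(u)\leq\ell(x)$ whenever $u\prec x$ and $u$ meets $x$,
with strict inequality when $u\in N(x)$. The time of arrival is an
example. Two consequences will be used often.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} If $u$ properly contains $x$, then $u\prec x$ and
  $\ell(u)\leq\ell(x)$.
\item\label{L2} If $u$ meets $x$ and $\ell(u)<\ell(x)$, then $u\prec x$
  and $r(x)\in u$.
\end{enumerate}

A \emph{transversal} of pairwise disjoint chains $C_1,\ldots,C_d$ is an
antichain $\{a_1,\ldots,a_d\}$ with $a_i\in C_i$ for all $i$. It is
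\emph{lowest} if $a_i\subseteq b_i$ for every transversal
$\{b_1,\ldots,b_d\}$ and every $i$.

\begin{lemma}\label{lem:antichains}
  The following holds in every finite family of sets.
  \begin{enumerate}
  \item\label{it:lowest} Chains that have a transversal have a lowest
    transversal.
  \item\label{it:exchange} Let $K$ be a maximum antichain and let $W$ be
    an antichain. There is an antichain $S\subseteq K\cup W$ with
    $|S|\geq|W|$ such that every member of $S$ contains a member of $W$,
    and no member of $S\setminus K$ is contained in a member of $K$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For~\ref{it:lowest} take two transversals and let $c_i$ be the smaller
  of their members $a_i$ and $b_i$. Suppose that $c_i\subseteq c_j$ with
  $i\neq j$, say $c_i=a_i$. Then $a_i\subseteq a_j$, which is impossible.
  So the $c_i$ form a transversal, and the statement follows by
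  finiteness.

  For~\ref{it:exchange} let $K^+$ consist of the members of $K$ that
  contain a member of $W$. Let $W^+$ consist of the members of $W$ that
  are contained in no member of $K$. A member of $K^+$ does not contain a
  member of $W^+$. It is not contained in one either, since $W$ is an
  antichain. Hence $S=K^+\cup W^+$ is an antichain of size
  $|K^+|+|W^+|$. Likewise, a member of $K\setminus K^+$ does not contain a
  member of $W\setminus W^+$, and it is not contained in one, since $K$ is
  an antichain. As $K$ is maximum, we get
  $|K\setminus K^+|+|W\setminus W^+|\leq|K|$. This is the inequality
  $|S|\geq|W|$.
\end{proof}

\section{Two Rounds Against Maximum Cliques}\label{sec:rounds}

We show that the clique number can be lowered by one with a number of
colors that is logarithmic in the number of levels.

\begin{proposition}\label{prop:step}
  For every $k\geq2$ there is an on-line algorithm with the following
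  property. Let subtrees with clique number at most $k$ be presented in a
  top-down order, together with the values of a level function. If all
  levels are less than $2^h$, then the algorithm produces a $K_k$-free
  coloring with at most $1+hk(k+1)^{k-1}$ colors.
\end{proposition}

\begin{proof}
An \emph{anchor} of $x$ is an antichain of size $k-1$ in $N(x)$. Members
without an anchor get the color $0$. Every other member gets a color
\[
  (j,\tau,\varphi)\in\{0,\ldots,h-1\}\times\{1,\ldots,k\}\times
  \{1,\ldots,k+1\}^{k-1}.
\]
The \emph{rank} $j$ and the \emph{type} $\tau$ are chosen in the first
round, and $\varphi$ is chosen in the second.

\medskip\noindent\textbf{The first round.}
For $j\geq0$ put $\ell_j(x)=2^j\lfloor\ell(x)/2^j\rfloor$. The rank of $x$
is the largest $j$ such that $x$ has an anchor whose members all have
level less than $\ell_j(x)$. The value $j=0$ qualifies, and no value
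$j\geq h$ does. If $x$ has rank $j$, then $\ell_{j+1}(x)\neq\ell_j(x)$ by
maximality. Therefore $\ell_j(x)$ is an odd multiple of $2^j$, and
$\ell_{j+1}(x)=\ell_j(x)-2^j$.

Fix $j$ and an odd multiple $s$ of $2^j$. Let $X$ be the set of members
$x$ of rank $j$ with $\ell_j(x)=s$. Call a member of the input
\emph{early} if its level is less than $s$. An early member is \emph{old}
if its level is less than $s-2^j$, and \emph{recent} otherwise. The
definition of the rank says:
\begin{equation}\label{eq:star}\tag{$*$}
  \begin{minipage}{0.85\linewidth}
    every $x\in X$ has an anchor consisting of early members, but no
    anchor consisting of old members.
  \end{minipage}
\end{equation}
By~\ref{L1}, no member of $X$ contains an early member, and no recent
member contains an old one.

Each $x\in X$ is given a \emph{leader}. If $x$ meets no previous member of
$X$, then it is its own leader. Otherwise it takes over the leader of the
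previous members of $X$ that it meets. These all contain $r(x)$, so by
induction they have the same leader. Thus intersecting members of $X$
have the same leader.

If $z$ is the leader of $x$, then $r(z)$ is an ancestor of $r(x)$, and
every early member that meets $x$ contains $r(z)$. For $x=z$ this
is~\ref{L2}. Otherwise some $x'\prec x$ in $X$ contains $r(x)$. An early
member that meets $x$ contains $r(x)$ and so meets $x'$, and we apply
induction to $x'$.

When a leader $z$ arrives, all early members that contain $r(z)$ have been
presented, by~\ref{L2}. They include no antichain of size $k+1$. Using
Dilworth's theorem~\cite{Dil50}, we split them into chains
$C_1,\ldots,C_k$, some of which may be empty. For $x$ with leader $z$
choose an anchor consisting of early members. It lies in the union of
these chains and misses exactly one of them. The index of that chain is
the type of $x$.

A \emph{class} is the set of all members with given $j$, $s$, leader and
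type. From now on we consider one class $\calY$ with leader $z$. To ease
notation assume that its type is $k$, and put
$Q=C_1\cup\cdots\cup C_{k-1}$.

For $x\in\calY$ restrict the chains $C_1,\ldots,C_{k-1}$ to the members
that contain $r(x)$. The chosen anchor of $x$ is a transversal of the
restricted chains. Let $K(x)$ be their lowest transversal; we call it the
\emph{base} of $x$. Each member of $K(x)$ is a subset of a member of the
chosen anchor, so it does not contain $x$. Hence $K(x)$ is an anchor of
$x$, and in particular a maximum antichain of $N(x)$.

\begin{claim}\label{cl:bases}
  Let $y\prec x$ be intersecting members of $\calY$.
  \begin{enumerate}
  \item\label{it:mono} Every member of $K(y)$ is contained in a member of
    $K(x)$.
  \item\label{it:adj} The members $y$ and $x$ overlap if and only if $y$
    is contained in a member of $K(x)$.
  \item\label{it:later} If $u\in N(y)\cap\calY$ and $u$ meets $x$, then
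    $u\in N(x)$.
  \end{enumerate}
  Moreover, the members of $\calY$ that contain a given member of $\calY$
  form a chain.
\end{claim}

\begin{claimproof}
  Every member of $K(x)$ contains $r(z)$ and $r(x)$. It therefore contains
  $r(y)$, which lies on the path between them. So $K(x)$ is one of the
  transversals among which $K(y)$ is lowest. This gives~\ref{it:mono}.

  If $y$ is contained in a member of $K(x)$, then $y$ does not contain
  $x$, so they overlap. If it is not, then $y$ overlaps every member of
  $K(x)$. In this case $y$ cannot overlap $x$, as $K(x)\cup\{x,y\}$ would
  be a clique of size $k+1$. This gives~\ref{it:adj}.

  In~\ref{it:later} the member $u$ is contained in a member of $K(y)$
  by~\ref{it:adj}, and so in a member of $K(x)$ by~\ref{it:mono}. Now
  apply~\ref{it:adj} to $u$ and $x$.

  Finally, let $u,u'\in\calY$ properly contain $x\in\calY$.
  By~\ref{it:adj} both overlap every member of $K(x)$. Since
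  $K(x)\cup\{u,u'\}$ is not a clique, $u$ and $u'$ are nested.
\end{claimproof}

\noindent\textbf{The second round.}
The \emph{parent} $p(x)$ of $x\in\calY$ is the smallest member of $\calY$
that properly contains $x$, if there is one. Let $M(x)$ be the set of
inclusion-maximal members of $N(x)\cap\calY$. It is an antichain in
$N(x)$, so $|M(x)|\leq k-1$. For $1\leq i\leq k-1$ let $\theta_i(x)$ be
the number of members of $C_i$ that contain $x$. The coordinate
$\varphi_i(x)$ is chosen as follows.
\begin{itemize}
\item If $x$ has a parent and $\theta_i(p(x))=\theta_i(x)$, then $x$
  \emph{inherits} $\varphi_i(x)=\varphi_i(p(x))$.
\item Otherwise we use First-Fit: $\varphi_i(x)$ is the least positive
  integer that is not the value of $\varphi_i$ on the parent of $x$ or on
  a member of $M(x)$.
\end{itemize}
At most $k$ values are excluded, so $\varphi_i(x)\leq k+1$. Both rounds
use only the levels and the relations among $x$ and the members presented
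before it. Thus the algorithm is on-line.

\begin{claim}\label{cl:ff}
  If $x\in\calY$, $t\in M(x)$ and $\theta_i(t)\neq\theta_i(x)$, then
  $\varphi_i(t)\neq\varphi_i(x)$.
\end{claim}

\begin{claimproof}
  We use induction on $x$ along $\prec$. If $\varphi_i(x)$ was chosen by
  First-Fit, there is nothing to prove. Otherwise $p=p(x)$ satisfies
  $\theta_i(p)=\theta_i(x)\neq\theta_i(t)$ and $\varphi_i(p)=\varphi_i(x)$.
  Both $p$ and $t$ contain $r(x)$, and $p\not\subseteq t$ because
  $x\not\subseteq t$. Two cases remain.

  Suppose that $t\subset p$. Then $t$ has a parent, and $p(t)\subseteq p$.
  By the maximality of $t$ we have $p(t)\notin N(x)$, so $p(t)$ contains
  $x$. It follows that $p(t)=p$. As $\theta_i(t)\neq\theta_i(p)$, the
  value $\varphi_i(t)$ was chosen by First-Fit and differs from
  $\varphi_i(p)$.

  Suppose that $t$ and $p$ overlap. If $p\in N(t)$, then $p\in N(x)$ by
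  Claim~\ref{cl:bases}\ref{it:later}, which is false. So $t\in N(p)$. By
  the same statement, a member of $N(p)\cap\calY$ that contains $t$ lies
  in $N(x)$, and hence equals $t$. Thus $t\in M(p)$, and induction gives
  $\varphi_i(t)\neq\varphi_i(p)$.
\end{claimproof}

The coloring $\varphi$ need not be proper on $\calY$. The next claim shows
that it does split the cliques that matter.

\begin{claim}\label{cl:split}
  Let $Z$ be a clique of size $k$ that consists of old members and of at
  least one member of $\calY$. Then $\varphi$ is not constant on
  $Z\cap\calY$.
\end{claim}

\begin{claimproof}
  Write $Z=B\cup\{y_1,\ldots,y_g\}$, where the members of $B$ are old and
  $y_1\prec\cdots\prec y_g$ belong to $\calY$. Put $x=y_g$. All members of
  $Z$ contain $r(x)$. Call $m$ \emph{critical} if $m$ is a recent member
  of $Q\cap N(x)$ that contains one of $y_1,\ldots,y_g$.

  First we find a critical member. Apply
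  Lemma~\ref{lem:antichains}\ref{it:exchange} in $N(x)$ to $K(x)$ and
  $W=Z\setminus\{x\}$. The resulting antichain is an anchor of $x$, so
  by~\eqref{eq:star} it has a member $m$ that is not old. By
  Claim~\ref{cl:bases}\ref{it:adj}, each of $y_1,\ldots,y_{g-1}$ is
  contained in a member of $K(x)$. The antichain therefore lies in
  $K(x)\cup B$, so $m$ belongs to $K(x)$ and is recent. It contains a
  member of $W$, and that member cannot be old. Hence $m$ is critical.

  Now let $m$ be an inclusion-minimal critical member, say $m\in C_i$. Let
  $q$ be the largest index with $y_q\subseteq m$. Then $q<g$, since $m$
  does not contain $x$. Put $y=y_q$ and $y'=y_{q+1}$, and choose
  $t\in M(y')$ with $y\subseteq t$.

  The main point is that $t\subseteq m$. Suppose not. Apply
  Lemma~\ref{lem:antichains}\ref{it:exchange} in $N(y)$ to $K(y)$ and
  $W=B\cup\{y_1,\ldots,y_{q-1}\}$. As before, the resulting antichain $S$
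  lies in $K(y)\cup B$, so its members are early. Consider
  \[
    S,\quad m,\quad t,\quad y_{q+1},\ldots,y_g .
  \]
  Each of these sets contains a member of $Z$ and therefore the node
  $r(x)$. We check that none of them contains another.
  \begin{itemize}
  \item None of $t,y_{q+1},\ldots,y_g$ contains $m$ or a member of $S$,
    because these are early.
  \item The sets $t,y_{q+1},\ldots,y_g$ pairwise overlap. For $t$ this
    follows from $t\in N(y_{q+1})$ and
    Claim~\ref{cl:bases}\ref{it:later}.
  \item The set $m$ contains none of $t,y_{q+1},\ldots,y_g$, by our
    supposition and the choice of $q$.
  \item A set $a\in S$ does not contain $y$, so it contains neither $t$
    nor $m$.
  \item A set $a\in S$ does not contain $y_e$ for $e>q$. This is clear if
    $a\in B$. If $a\in K(y)$, then $a$ lies in a member of $K(y_e)$ by
    Claim~\ref{cl:bases}\ref{it:mono}, and that member does not contain
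    $y_e$.
  \item The set $m$ does not properly contain any $a\in S$. Otherwise $a$
    is recent by~\ref{L1}, so $a\in K(y)\subseteq Q$. The member of $W$
    contained in $a$ is not old, so it is one of $y_1,\ldots,y_{q-1}$. By
    the previous item $a\in N(x)$. Thus $a$ is critical, contrary to the
    minimality of $m$.
  \end{itemize}
  We have found a clique of size at least $(|B|+q-1)+2+(g-q)=k+1$. This
  contradiction proves $t\subseteq m$.

  A member of $C_i$ that contains $y$ and is properly contained in $m$
  would be critical. So $m$ is the smallest member of $C_i$ that contains
  $y$. Consequently $\theta_i$ is constant on the sequence
  $y,p(y),p(p(y)),\ldots,t$. The value of $\varphi_i$ is inherited along
  this sequence, and so $\varphi_i(y)=\varphi_i(t)$. Since $m$ contains
  $t$ but not $y'$, we have $\theta_i(y')<\theta_i(t)$.
  Claim~\ref{cl:ff} now gives $\varphi_i(y')\neq\varphi_i(t)=\varphi_i(y)$.
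\end{claimproof}

To finish, suppose that $Z$ is a monochromatic clique of size $k$, and let
$x$ be its last member. Then $Z\setminus\{x\}$ is an anchor of $x$, so the
color of $Z$ is not $0$. Let $j$ be the common rank and let $s=\ell_j(x)$.
For $u\in Z$ the number $\ell_j(u)$ is an odd multiple of $2^j$ and is at
most $s$. If it equals $s$, then $u$ has the same leader and the same type
as $x$, so $u$ is in the class of $x$. Otherwise $\ell_j(u)\leq s-2^{j+1}$.
Then $\ell(u)<s-2^j$, and $u$ is old. So Claim~\ref{cl:split} applies to
$Z$ and shows that $Z$ is not monochromatic.
\end{proof}

\section{From Levels to Colorings}\label{sec:proofs}

The algorithm can be iterated, because a top-down order and a level
function remain such on every subfamily. Let the clique number be at most
$\omega$ and let the levels be less than $2^h$. Run the algorithm with
parameter $\omega$. On each color class run a separate copy with parameter
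$\omega-1$, and continue down to the parameter $k$. Color each member with
the sequence of colors that it receives. The result is an on-line
$K_k$-free coloring, and the number of colors is at most
\begin{equation}\label{eq:product}
  \prod_{i=k}^{\omega}\bigl(1+hi(i+1)^{i-1}\bigr)
  =O_\omega\bigl(h^{\omega-k+1}\bigr).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:online}]
  Let $\ell(x)$ be the number of members presented before $x$. This is a
  level function with values less than $2^h$ for $h=\lceil\log n\rceil$.
  Apply~\eqref{eq:product} with $k=2$.
\end{proof}

Off-line we can do with far fewer levels. We use the following result
mentioned in the introduction (\cite{ES07} together
with~\cite[Theorem~1.1]{KW17}): there is a function $f$ such that every
family of subtrees that meet a common path and have clique number at most
$\omega$ can be properly colored with $f(\omega)$ colors.

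\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:free}]
  Let $\calF$ be a family of $n\geq4$ subtrees with clique number
  $\omega\geq2$, and fix a top-down order. The \emph{weight} of a node $v$
  is the number of members $x$ such that $v$ is an ancestor of $r(x)$. At
  each node with children, declare the edge to one child of maximum weight
  \emph{heavy}. All other edges are \emph{light}. The heavy edges split
  the nodes into \emph{heavy paths}. Let $\ell(x)$ be the number of light
  edges between the root and $r(x)$. Descending a light edge at least
  halves the weight, and $r(x)$ has weight at least $1$. Hence
  $\ell(x)\leq\log n<2^h$ for $h=\lfloor\log\log n\rfloor+1$.

  If $u\prec x$ intersect, then $r(u)$ is an ancestor of $r(x)$. So
  $\ell(u)\leq\ell(x)$, with equality only if $r(u)$ and $r(x)$ lie on the
  same heavy path. For each heavy path, color the members $x$ with $r(x)$
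  on that path properly with the colors $1,\ldots,f(\omega)$. This splits
  $\calF$ into $f(\omega)$ subfamilies, and $\ell$ is a level function on
  each of them. Applying~\eqref{eq:product} to each subfamily with a
  separate palette gives a $K_k$-free coloring of $\calF$ with
  $O_\omega((\log\log n)^{\omega-k+1})$ colors. The case $k=2$ is
  Theorem~\ref{thm:main}.

  For the lower bound in Theorem~\ref{thm:free}, take a $K_k$-free
  coloring of a graph from~\eqref{eq:lower} with $c$ colors. Each color
  class has clique number at most $k-1$. By Theorem~\ref{thm:main} it has
  chromatic number $O_\omega((\log\log n)^{k-2})$. Comparing
  with~\eqref{eq:lower} we get
  $c=\Omega_\omega((\log\log n)^{\omega-k+1})$.
\end{proof}

\section{A Strategy for the Adversary}\label{sec:adversary}

For completeness we prove the lower bound in Theorem~\ref{thm:online}. The
strategy follows Krawczyk and Walczak~\cite{KW17}. The strategy for
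segments attached to a line in~\cite{FMU} has the same recursive shape.

The adversary keeps a set of \emph{active} members. A new member is
declared to lie inside an upward closed set of active members, to overlap
the other active members, and to miss the inactive ones. It then becomes
active. Between rounds the adversary may deactivate a downward closed set
of active members.

Every such play is realized by subtrees in a top-down order. Take a path
$v_1,v_2,\ldots$ rooted at $v_1$, and attach a leaf $w_i$ to each $v_i$. A
member $x$ contains $v_i$ if it is active in round $i$. It contains $w_i$
if the member presented in round $i$ is $x$ or is declared to lie inside
$x$. The two closure conditions ensure that declared containments are
true. If $x$ is presented in round $i$ and declared to overlap $u$, then
$v_i\in x\cap u$, $w_i\in x\setminus u$ and $r(u)\in u\setminus x$.

For $k\geq1$ and $d\geq0$ put $c(k,d)=2^{1-k}\binom{d}{k-1}$.

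\begin{claim}
  The adversary has a strategy $S(k,d)$ that presents at most $3^d$
  members with clique number at most $k$, and ends with the active members
  forming a chain on which the algorithm has used at least $c(k,d)$
  colors.
\end{claim}

\begin{claimproof}
  If $k=1$ or $d=0$, one member suffices. Otherwise put $b=c(k-1,d-1)$,
  so that $c(k,d)=c(k,d-1)+b/2$. Play $S(k,d-1)$ to obtain a chain $V_1$.
  Play it again, with all new members inside all members of $V_1$, to
  obtain a chain $V_2$. If the chain $V_1\cup V_2$ has at least $c(k,d)$
  colors, stop.

  If not, then fewer than $b/2$ colors of $V_1$ are missing from $V_2$.
  Play $S(k-1,d-1)$ with all new members inside all members of $V_1$ and
  overlapping all members of $V_2$. The clique number stays at most $k$,
  because $V_2$ is a chain. The resulting chain $V_3$ has at least $b$
  colors, and none of them occurs on $V_2$. So more than $b/2$ of them do
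  not occur on $V_1$. Deactivate $V_2$. The chain $V_1\cup V_3$ has at
  least $c(k,d)$ colors.
\end{claimproof}

With $k=\omega$ and $d=\lfloor\log_3n\rfloor$ the adversary forces
$\Omega_\omega((\log n)^{\omega-1})$ colors. This completes the proof of
Theorem~\ref{thm:online}.

\section{Open problems}

We end with three questions suggested by the proof.

By Theorem~\ref{thm:main}, subtrees cannot improve the lower
bound~\eqref{eq:lower} for string graphs. Our argument relies on the fact
that the members through a common node are governed by a partial order,
and this is not available for arbitrary curves.

\medskip\noindent
(1)\quad Is $\omega-1$ the right exponent of $\log\log n$ for all string
graphs with clique number $\omega$?

\medskip\noindent
The second round spends one coordinate on each chain. This causes the
factor $(k+1)^{k-1}$ in Proposition~\ref{prop:step}.

\medskip\noindent
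(2)\quad Does Proposition~\ref{prop:step} hold with $k^{O(1)}h$ colors?

\medskip\noindent
Finally, the top-down order is used throughout Section~\ref{sec:rounds}.

\medskip\noindent
(3)\quad Determine the optimal number of colors for the on-line coloring
of $n$ subtrees with clique number $\omega$ that arrive in an arbitrary
order.

\end{document}
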